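\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

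\begin{document}

\title{Branching laws of Verma modules and\\
Harish-Chandra modules are of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study restrictions to a reductive subalgebra $\g'\subset\g$ up to
isomorphism of modules, without assuming complete reducibility.
Let $X$ be a module in a category $\cO^{\fr p}$ attached to a closed
$G'$-orbit, or a discretely decomposable Harish-Chandra module.
We prove that $X|_{\g'}$ is a direct sum of translates of finitely many
indecomposable modules. One finite list serves all translates of $X$,
it is found in an explicit finite range, and the multiplicities are
piecewise quasi-polynomial.
For an arbitrary Harish-Chandra module, the same holds after completion
at the infinitesimal characters of $\g'$.
When multiplicities are finite, an explicit recursion recovers the
branching law from a bounded range of infinitesimal characters.
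In the category $\cO$ of a $\g'$-compatible Borel subalgebra, only
finitely many indecomposable summands occur up to equivalence, even when
the highest weight runs over all complex values.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Program}

A branching law describes a $\g$-module $X$ as a module over a reductive
subalgebra $\g'$. For the BGG category $\cO$, Kobayashi \cite{Ko12}
showed that closed orbits on flag varieties govern discrete
decomposability. He computed restrictions of generalized Verma modules in
the Grothendieck group, and obtained direct sum decompositions for
generic parameters in multiplicity-free cases.
At special parameters the restriction need not be completely reducible,
and its character no longer determines it. Two features of this situation
appear already for $\fr{sl}_4\downarrow\fr{so}_4$
(see Example \ref{ex:so4}):

\begin{observation}
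The restriction of a simple module may have an indecomposable summand
which is not a summand of any $F\otimes Y$, with $F$ finite dimensional
and $Y$ a simple or generalized Verma module of $\g'$.
\end{observation}

\begin{observation}
Such a summand may belong to a continuous family of non-isomorphic
modules with the same composition factors.
\end{observation}

Most blocks of $\cO$ are of wild representation type, and the primary
components of $X|_{\g'}$ usually have unbounded length. It is therefore
not clear that Problems C and D of \cite{Ko12} (multiplicities and
branching laws) have any finite answer at the level of modules.
We ask:
\begin{description}
\item[Problem I.] How many different indecomposable modules occur in
branching laws?
\item[Problem II.] How do their multiplicities depend on the parameters?
\item[Problem III.] Can $X|_{\g'}$ be recovered from finitely many of its
components?
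\item[Problem IV.] What remains true in the presence of continuous
spectrum?
\end{description}

Here is an outline of the answers. Write $T_\nu$ for the translation
functors, which are equivalences of categories in the range where we use
them. Concerning Problems I and II, we prove in Corollary \ref{cor:disc}
that discretely decomposable restrictions have the form
\begin{equation}\label{eq:intro}
 (T_\nu X)|_{\g'}\simeq
 \bigoplus_{i=1}^{s}\ \bigoplus_{\nu'}\ m_i(\nu,\nu')\,T_{\nu'}M_i .
\end{equation}
The $M_i$ are finitely many indecomposable $\g'$-modules of finite length,
independent of $\nu$, and the $m_i$ are piecewise quasi-polynomial.
The pair need not be symmetric, the parameters may be singular or
non-integral, and the multiplicities may be infinite.

Formula \eqref{eq:intro} is a special case of Theorem \ref{thm:main}, which
also answers Problem IV. For \emph{every} Harish-Chandra module $X$,
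the same formula holds for the systems $(X/\m^kX)_{k\ge1}$, where $\m$ is a
maximal ideal of the center of $U(\g')$. These systems record all
homomorphisms from $X$ to $\g'$-modules of finite length.

For Problem III, Theorem \ref{thm:rec} gives a recursion of Racah type
which is valid up to isomorphism. Consequently, if $X$ has infinitesimal
character $\lambda$ and finite multiplicities, then its branching law is
determined by the components at the infinitesimal characters $\mu$ with
$|\re\mu|\le|\re\lambda|+c$. The constant $c$ is explicit
(Corollary \ref{cor:det}).

We then return to Problem I and let the highest weight vary over all
complex values. Theorem \ref{thm:unif} says that, for a compatible Borel
subalgebra, the restriction functor on $\cO$ has only finitely many
indecomposable summands up to equivalence. This covers all closed orbits
for symmetric pairs, and in particular all tensor products in $\cO$.
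We do not give the modules $M_i$ in closed form; they are specified as
summands of one explicit module.

The model for these results is the case $\g'=\g$, where Bernstein and
Gelfand \cite{BG} proved that tensoring with finite dimensional modules
produces finitely many indecomposable functors between two infinitesimal
characters. For $\g'\ne\g$, the non-semisimple structure has been examined
for tensor products of $\fr{sl}_2$-modules \cite{KP,Mu}, and
$\fr{gl}_3\downarrow\fr{gl}_2$ is treated in \cite{DKP}.
Tensoring with infinite dimensional modules in $\cO$ is studied in
\cite{Ka}, and the present state of the theory of discrete decomposability
for Harish-Chandra modules can be found in \cite{Ki26}.
Kobayashi and Speh \cite{KS,Ko26} proved that the \emph{dimensions} of spaces of
symmetry breaking operators are stable under translation inside
`fences', for general linear, unitary and orthogonal pairs.
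Theorem \ref{thm:main} describes the dependence on the parameters of the
modules themselves, for all reductive pairs. In modular representation
theory, analogues are the finiteness theorem of Karagueuzian and Symonds
\cite{KaS} and Gruber's translation principle for tensor products
\cite{Gr}.

The proof encodes all the modules $F\otimes X$ in one
$(\g\oplus\g',G')$-module. Such modules go back to Lepowsky and McCollum
\cite{LM}. They were studied by Kitagawa \cite{Ki23}, who proved finiteness
theorems for them, one of which we use (Fact \ref{fact:Ki}).
The explicit bounds come from Theorem \ref{thm:low}, a lowest $K$-type
theorem for arbitrary reductive $K$. Its proof follows Vogan's spectral
sequence argument \cite{Vo}, which Penkov and Zuckerman \cite{PZ} extended
to non-symmetric pairs for generic minimal types. We remove genericity by
measuring $K$-types by their distance to a zonotope. Related uses of convex
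sets appear in \cite{SV,SVdB}, and a qualitative counterpart for equivariant
$\mathcal D$-modules is in \cite{BGR}.

\medskip
{\bf Notation:}\enspace $\N=\{0,1,2,\dots\}$. Categories and functors are
$\C$-linear, and $mM$ is the direct sum of $m\in\N\cup\{\infty\}$ copies
of $M$.

\section{Branching problems and translation functors}

In this section we fix the two settings of the article, recall the
translation principle, and define the germ of a branching law.

\subsection{The two settings}\label{sub:set}

Let $G'\to G$ be a homomorphism with finite kernel of connected complex
reductive groups. Passing to finite covers, we assume that each group is
the product of a torus and a simply connected group. We choose Cartan
subalgebras $\fr j'\subset\fr j$ and Borel subalgebras
$\fr b=\fr j+\fr n$, $\fr b'=\fr j'+\fr n'$.
We write $W$ for the Weyl group, $\rho$ for half the sum of the positive
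roots, and $\Lambda$ for the weight lattice of $G$. Primes refer to $G'$.
The trace form of a faithful representation of $G$ gives rational invariant
inner products on the real spans of $\Lambda$ and $\Lambda'$.
The restriction map $\fr j^*\to\fr j'^*$ does not increase norms.

The letter $F$ denotes a finite dimensional algebraic representation, and
$F_\nu$ the simple one with highest weight $\nu$.
Infinitesimal characters are given in the Harish-Chandra parametrization,
so that the Verma module $M(\eta)$ with highest weight $\eta$ has
infinitesimal character $\eta+\rho$. Let $\m_\lambda$ be the maximal ideal
of the center $\fr Z(\g)$ of $U(\g)$ attached to $\lambda$.
A module has \emph{generalized infinitesimal character} $\lambda$ if a
power of $\m_\lambda$ kills it. We write $\pr_\lambda$ for the
$\m_\lambda$-primary component.

We consider a $\g$-module $X$ and a category $\mathcal C'$ containing
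$X|_{\g'}$, in one of the following settings.
\begin{description}
\item[(O)] We have $\fr b'=\fr b\cap\g'$ and $X\in\cO$. The category
$\mathcal C'$ consists of the $\g'$-modules which are unions of submodules
in the category $\cO'$ of $\g'$.
\item[(HC)] We are given connected real reductive groups
$G'_{\mathbb R}\to G_{\mathbb R}$, finitely covering the identity
components of real forms of $G'\to G$, with maximal compact subgroups
$K'\to K$. The module $X$ is a $(\g,K)$-module of finite length, and
$\mathcal C'$ is the category of $(\g',K')$-modules.
\end{description}
Setting (O) contains the categories $\cO^{\fr p}$ for which $G'P$ is closed
in $G$. Indeed $\fr p\cap\g'$ is then parabolic \cite[Section 3.2]{Ko12},
and we may choose $\fr b'\subset\fr b\subset\fr p$.

We call $X|_{\g'}$ \emph{discretely decomposable} if it is a union of
submodules of finite length. This always holds in (O).

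\subsection{Translation functors}

We call $\lambda,\lambda_1\in\fr j^*$ \emph{equisingular} if
$\lambda_1-\lambda\in\Lambda$ and, whenever $\ip\lambda{\alpha^\vee}$ is an
integer for a root $\alpha$, the integers $\ip\lambda{\alpha^\vee}$ and
$\ip{\lambda_1}{\alpha^\vee}$ have the same sign ($+$, $0$ or $-$).

\begin{fact}[{\cite{Kos}, \cite[Sections 3, 4]{BG}}]\label{fact:T}
\ \par\noindent
{\rm 1)} If $\m_\lambda^kY=0$, then $F\otimes Y$ is killed by
$\prod_\gamma\m_{\lambda+\gamma}^l$, where $\gamma$ runs over the weights
of $F$ and $l$ is independent of $Y$.
\par\noindent
{\rm 2)} Let $\lambda,\lambda_1$ be equisingular, and $F$ simple with
extremal weight $\lambda_1-\lambda$. Then $\pr_{\lambda_1}(F\otimes\,\cdot\,)$
is an equivalence between the categories of modules with generalized
infinitesimal characters $\lambda$ and $\lambda_1$. Its inverse is
$\pr_\lambda(F^*\otimes\,\cdot\,)$.
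\par\noindent
{\rm 3)} Fix $\lambda,\lambda_1$. On modules killed by $\m_\lambda$, all the
functors $\pr_{\lambda_1}(F\otimes\,\cdot\,)$ are direct sums of functors
from one finite list.
\end{fact}

The center of the category of modules with generalized infinitesimal
character $\lambda$ is the local ring
$\varprojlim\fr Z(\g)/\m_\lambda^k$. An equivalence induces an isomorphism
of centers. Hence the equivalence $T$ in 2) satisfies
\begin{equation}\label{eq:Tm}
 T(Y/\m_\lambda^kY)\simeq TY/\m_{\lambda_1}^kTY .
\end{equation}

Let $\omega_1,\dots,\omega_n$ be a basis of $\Lambda$ consisting of the
fundamental weights and of characters of the torus factor.
We call $\lambda_0\in\fr j^*$ a \emph{base point} if
$\re\lambda_0=\sum t_i\omega_i$ is dominant and $|t_i|\le1$ for all $i$.
Let $\Gamma(\lambda_0)$ be the free monoid generated by the
$\operatorname{sgn}(t_i)\,\omega_i$ with $t_i\ne0$.
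Let $r$ be the maximum of $|\re\lambda_0|$ over all base points, and define
$r'$ likewise for $G'$.

Every weight with dominant real part is uniquely of the form
$\lambda_0+\nu$, with $\lambda_0$ a base point and
$\nu\in\Gamma(\lambda_0)$. A coset of $\Lambda$ contains finitely many base
points. The vectors $\re\lambda_0$ and $\re\lambda_0+\nu$ are orthogonal to
the same roots, and these roots are orthogonal to $\nu$.
It follows that, once one base point is chosen in each $W$-conjugacy class
of base points, each infinitesimal character is represented by exactly one
$\lambda_0+\nu$. It also follows that $\lambda_0$ and $\lambda_0+\nu$ are
equisingular. We denote the corresponding equivalence by
\[
 T_\nu:=\pr_{\lambda_0+\nu}(F_\nu\otimes\,\cdot\,),
 \qquad \nu\in\Gamma(\lambda_0).
\]

\begin{lemma}\label{lem:norm}
If $\nu\in\Gamma(\lambda_0)$ and $\gamma\ne\nu$ is a weight of $F_\nu$,
then $|\re\lambda_0+\gamma|<|\re\lambda_0+\nu|$.
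\end{lemma}

\begin{proof}
We have $|\gamma|\le|\nu|$ and $\ip{\re\lambda_0}{\nu-\gamma}\ge0$.
If the latter were zero, then $\nu-\gamma$ would be a sum of simple roots
orthogonal to $\re\lambda_0$, hence to $\nu$. This would give
$|\gamma|>|\nu|$.
\end{proof}

\subsection{Germs of branching laws}

\begin{definition}
A \emph{germ} at $\mu\in\fr j'^*$ is an inverse system $M=(M_k)_{k\ge1}$ in
$\mathcal C'$ whose transition maps induce isomorphisms
$M_{k+1}/\m_\mu^kM_{k+1}\simeq M_k$. It is \emph{finite} if $M_1$ has finite
length. Direct sums are formed termwise. The germ of $Y\in\mathcal C'$ at
$\mu$ is $Y_\mu:=(Y/\m_\mu^kY)_{k\ge1}$.
\end{definition}

If $Y$ is the direct sum of its primary components and $\pr_\mu Y$ is killed
by a power of $\m_\mu$, then $Y_\mu$ is eventually constant with value
$\pr_\mu Y$. In that case we identify the two.

\begin{example}
Let $X$ be the outer tensor product of two Verma modules of $\fr{sl}_2$
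for opposite Borel subalgebras, with integral extremal weights $a$ and $b$.
Its restriction to the diagonal is $U(\g')\otimes_{U(\fr j')}\C_{a+b}$,
which has no simple submodule. Every $X_\mu$ is a non-zero finite germ.
It is indecomposable, because
$\End(X/\m_\mu^kX)=\fr Z(\g')/\m_\mu^k$.
\end{example}

Fix $\mu$. The subcategory of $\mathcal C'$ killed by $\m_\mu^k$ has a
projective generator $Q_k$ of finite length, with
$Q_k=Q_{k+1}/\m_\mu^kQ_{k+1}$:
\begin{itemize}
\item In (O), take $Q_k=Q/\m_\mu^kQ$, where $Q$ is a projective generator of
$\pr_\mu\cO'$.
\item In (HC), take
$Q_k=(U(\g')/\m_\mu^kU(\g'))\otimes_{U(\fr k')}V$. Here $V$ is a finite
dimensional $K'$-module containing a $K'$-type of each of the finitely many
simple $(\g',K')$-modules with infinitesimal character $\mu$.
\end{itemize}
Put $A:=\varprojlim\End(Q_k)^{\rm op}$. It is a finite algebra over the
complete local ring $\varprojlim\fr Z(\g')/\m_\mu^k$.
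The functors $\Hom(Q_k,\cdot)$ identify germs with systems of
$A/\m_\mu^kA$-modules satisfying the same condition on transition maps.
Finite germs correspond to finitely generated $A$-modules.
In particular the Krull--Schmidt theorem holds for finite germs.

We say that $X$ has \emph{finite multiplicities} if
$\dim\Hom_{\g'}(X,Y)<\infty$ for all simple $Y\in\mathcal C'$.
Equivalently, all germs $X_\mu$ are finite.

By \eqref{eq:Tm}, translation functors act on germs. More generally, for a
germ $M$ we let $(F\otimes M)_\mu$ be the germ with terms
$(F\otimes M_l)/\m_\mu^k(F\otimes M_l)$, $l\gg k$. Then
\begin{equation}\label{eq:loc}
 (F\otimes Y)_\mu\simeq\bigoplus_{\mu_1}(F\otimes Y_{\mu_1})_\mu ,
\end{equation}
where $\mu_1$ runs over the distinct infinitesimal characters of the form
$\mu+\gamma$, with $\gamma$ a weight of $F^*$. This is the primary
decomposition for the action of $\fr Z(\g')$ on the factor $Y$.
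To see this, note that by Fact \ref{fact:T} 1) an ideal
$J=\prod\m_{\mu_1}^l$ kills $F^*\otimes Y'$ whenever $\m_\mu^kY'=0$.
By adjunction, the quotient of $F\otimes Y$ by $\m_\mu^k$ is unchanged when
$Y$ is replaced by $Y/JY$.

\section{Lowest $K$-types for reductive subalgebras}

In this section $K\to\mathbf A$ is any homomorphism with finite kernel of
groups as in Subsection \ref{sub:set}, with Lie algebras
$\fr k\subset\fr a$. We prove that the infinitesimal character of an
$(\fr a,K)$-module confines its lowest $K$-types to an explicit finite set.
We then study $K$-invariants under translation.

\subsection{Resonant $K$-types}

Choose Cartan subalgebras $\fr t\subset\fr k$ and $\fr c\subset\fr a$ with
$\fr t\subset\fr c$, a positive system for $\fr k$, and any rational inner
product on $\fr t^*_{\mathbb R}$ invariant under the Weyl group $W_K$.
Let $\Psi$ be the multiset of non-zero $\fr t$-weights of $\fr a/\fr k$.
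It is invariant under $W_K$ and under $-1$. Consider the zonotope
\[
 Z:=\Bigl\{\sum_{\beta\in\Psi}c_\beta\beta:0\le c_\beta\le\tfrac12\Bigr\}.
\]
For a dominant integral weight $\tau$ of $K$, let $z(\tau)$ be the point of
$Z$ nearest to $\tau+\rho_{\fr k}$. We set
\[
 \xi(\tau):=\tau+\rho_{\fr k}-z(\tau),\qquad
 \Psi(\tau):=\{\beta\in\Psi:\ip\beta{\xi(\tau)}>0\}.
\]
The vector $\xi(\tau)$ is rational, and only finitely many $\tau$ have
$|\xi(\tau)|$ below a given bound. For a subset $I$ of the multiset
$\Psi(\tau)$, we write $\beta_I$ for the sum of its elements.

\begin{definition}
We call $\tau$ \emph{resonant} for $\chi\in\fr c^*$ if
\[
 |\xi(\tau)|^2=\ip{(w\chi)|_{\fr t}}{\xi(\tau)}
\]
for some $w$ in the Weyl group of $\fr a$.
\end{definition}

By the Cauchy--Schwarz inequality, finitely many $\tau$ are resonant for a
given $\chi$. For a non-dominant integral $\gamma$, we let $F_\gamma$ be the
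virtual module given by Weyl's character formula. Thus
$F_\gamma=\operatorname{sgn}(w)F_{\tau'}$ if
$\gamma+\rho_{\fr k}=w(\tau'+\rho_{\fr k})$ with $\tau'$ dominant, and
$F_\gamma=0$ if $\gamma+\rho_{\fr k}$ is singular.

\begin{theorem}\label{thm:low}
Let $N$ be an $(\fr a,K)$-module with generalized infinitesimal character
$\chi$.
\par\noindent
{\rm 1)} If $N\ne0$, then $N$ contains a $K$-type which is resonant for
$\chi$.
\par\noindent
{\rm 2)} If all $K$-multiplicities $[N:F]$ are finite and $\tau$ is not
resonant, then
\[
 \sum_{I\subset\Psi(\tau)}(-1)^{\#I}\,[N:F_{\tau-\beta_I}]=0 .
\]
\end{theorem}

\begin{lemma}\label{lem:zono}
Write $\xi=\xi(\tau)$ and $z=z(\tau)$.
\par\noindent
{\rm 1)} $\xi$ is dominant, and
$\ip z\xi=\frac12\sum_{\beta\in\Psi(\tau)}\ip\beta\xi$.
\par\noindent
{\rm 2)} If $\emptyset\ne I\subset\Psi(\tau)$ and
$\tau+\rho_{\fr k}-\beta_I\in W_K(\tau'+\rho_{\fr k})$ with $\tau'$
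dominant, then $|\xi(\tau')|<|\xi|$.
\end{lemma}

\begin{proof}
The point $z$ maximizes $\ip\cdot\xi$ on $Z$. In any expression
$z=\sum c_\beta\beta$ we therefore have $c_\beta=\frac12$ and $c_{-\beta}=0$
for $\beta\in\Psi(\tau)$. This gives the formula in 1).
Let $\alpha$ be a positive root of $\fr k$. Since $s_\alpha z\in Z$, we have
$\ip z\alpha\ip\xi\alpha\ge0$. As $\ip{z+\xi}\alpha>0$, we get
$\ip\xi\alpha\ge0$.

Exchanging $c_\beta$ and $c_{-\beta}$ for $\beta\in I$ shows that
$z-\beta_I\in Z$. Hence $z-(1-\varepsilon)\beta_I\in Z$ for
$0\le\varepsilon\le1$. The distance from this point to
$\tau+\rho_{\fr k}-\beta_I$ is $|\xi-\varepsilon\beta_I|$, which is less than
$|\xi|$ for small $\varepsilon>0$. Since $Z$ is $W_K$-invariant, 2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Fix $\tau$, and let $H\in\fr t$ correspond to $\xi=\xi(\tau)$.
Let $\fr l$ and $\fr u$ be the sums of the eigenspaces of
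$\operatorname{ad}H$ on $\fr a$ with zero and positive eigenvalues.
Put $\fr l_0=\fr l\cap\fr k$ and $\fr u_0=\fr u\cap\fr k$.
The weights of $\fr u/\fr u_0$ form the multiset $\Psi(\tau)$.
Let $\sigma$ be the simple $\fr l_0$-module with highest weight
$\tau+2\rho(\fr u_0)$. By Lemma \ref{lem:zono} 1), $H$ acts on $\sigma$ by
\[
 \ip{\tau+\rho_{\fr k}+\rho(\fr u_0)}\xi=|\xi|^2+\rho(\fr u)(H).
\]
By the Casselman--Osborne theorem \cite{CO}, \cite[Chapter VII]{KV},
every eigenvalue of $H$ on the Lie algebra homology $H_*(\fr u,N)$ has the
form $(w\chi+\rho(\fr u))(H)$. Therefore
\begin{equation}\label{eq:CO}
 \sigma\text{ occurs in }H_*(\fr u,N)\text{ only if $\tau$ is resonant.}
\end{equation}

Give the standard complex $N\otimes\bigwedge\fr u$ the Hochschild--Serre
filtration for the subalgebra $\fr u_0$. Refine it by the eigenvalues of $H$
on $\bigwedge^p(\fr u/\fr u_0)$, so that $\fr u_0$ acts trivially on the
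successive quotients of this module. We obtain a spectral sequence of
semisimple $\fr l_0$-modules, coming from a finite filtration, which
converges to $H_*(\fr u,N)$. Its first page is
\[
 \bigoplus_{p,q}H_q(\fr u_0,N)\otimes\textstyle\bigwedge^p(\fr u/\fr u_0),
\]
with the $(p,q)$ term in degree $p+q$.

By Kostant's theorem \cite[Chapter IV]{KV}, $H_*(\fr u_0,F_{\tau'})$ is the
sum of the simple $\fr l_0$-modules $\sigma_w$ with highest weights
$w(\tau'+\rho_{\fr k})-\rho_{\fr k}+2\rho(\fr u_0)$. Here $w\in W_K$ runs
over the elements for which this weight is $\fr l_0$-dominant, and
$\sigma_w$ lies in degree $\dim\fr u_0-\ell(w)$.
If $\sigma$ occurs in $\sigma_w\otimes\bigwedge^p(\fr u/\fr u_0)$, then
$\sigma_w$ occurs in $\sigma\otimes\bigwedge^p(\fr u/\fr u_0)^*$. Hence
\begin{equation}\label{eq:E1}
 w(\tau'+\rho_{\fr k})=\tau+\rho_{\fr k}-\beta_I
 \quad\text{for some }I\subset\Psi(\tau),\ \#I=p .
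\end{equation}

1) Choose a $K$-type $\tau$ of $N$ with $|\xi(\tau)|$ minimal.
By Lemma \ref{lem:zono} 2), a $K$-type $\tau'$ of $N$ satisfies
\eqref{eq:E1} only if $p=0$, and then $w=1$ and $\tau'=\tau$.
So the $\sigma$-isotypic part of the first page is non-zero and lies in a
single degree. It survives, and $\tau$ is resonant by \eqref{eq:CO}.

2) By \eqref{eq:E1}, the $\sigma$-isotypic part of the first page is finite
dimensional. Its Euler characteristic is zero by \eqref{eq:CO}.
We compute the multiplicity of $\sigma_w$ in
$\sigma\otimes\bigwedge^p(\fr u/\fr u_0)^*$ by Brauer's rule for $\fr l_0$.
The contribution of one copy of $F_{\tau'}$ to the Euler characteristic is
then
\[
 (-1)^{\dim\fr u_0}\sum_{I}(-1)^{\#I}
 \sum_{\substack{w\in W_K\\
  w(\tau'+\rho_{\fr k})=\tau+\rho_{\fr k}-\beta_I}}\operatorname{sgn}(w).
\]
The inner sum is the multiplicity of $F_{\tau'}$ in $F_{\tau-\beta_I}$.
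Summing over the $K$-types of $N$ proves 2).
\end{proof}

\subsection{$K$-invariants under translation}

A subset of $\N^d$ is \emph{semilinear} if it is a finite union of sets,
each defined by finitely many linear inequalities and congruences with
integer coefficients. These sets form a Boolean algebra, which contains
all finitely generated submonoids \cite{GS}.
A function $\N^d\to\N\cup\{\infty\}$ is \emph{piecewise quasi-polynomial} if
$\N^d$ has a finite partition into semilinear sets on each of which the
function is a polynomial or is identically $\infty$.

\begin{proposition}\label{prop:qp}
Let $S$ be a finitely generated $(\fr a,K)$-module whose infinitesimal
character is a base point $\chi_0$. Then $\nu\mapsto\dim(T_\nu S)^K$ is
piecewise quasi-polynomial on $\Gamma:=\Gamma(\chi_0)$.
\end{proposition}

\begin{proof}
The Cartan product makes $R:=\bigoplus_{\nu\in\Gamma}F_\nu$ a finitely
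generated commutative algebra. Write $F_\nu\otimes S=T_\nu S\oplus J_\nu$,
where $J_\nu$ is the sum of the other primary components.
The infinitesimal characters in $F_{\nu_1}\otimes J_\nu$ have the form
$\chi_0+\gamma+\gamma_1$, where $\gamma\ne\nu$ and $\gamma_1$ are weights of
$F_\nu$ and $F_{\nu_1}$. Now $\gamma+\gamma_1$ is a weight of $F_{\nu+\nu_1}$
other than the highest one. By Lemma \ref{lem:norm}, none of these
characters is conjugate to $\chi_0+\nu+\nu_1$.
Thus $J:=\bigoplus J_\nu$ is an $R$-submodule of $R\otimes S$. It is stable
under the diagonal actions of $\fr a$ and $K$, and the quotient is
$\bigoplus T_\nu S$.

Take a $K$-stable good filtration $(S_n)$ of $S$, and filter $R\otimes S$ by
$R\otimes S_n$. On the associated graded space, the diagonal action of
$\fr a$ becomes the action on $\operatorname{gr}S$ alone.
Hence $\operatorname{gr}\bigoplus T_\nu S$ is a finitely generated
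$K$-equivariant module over $R\otimes\operatorname{Sym}(\fr a)$.
Since $K$ is reductive, its invariants form a finitely generated
$\Gamma$-graded module over the finitely generated commutative algebra
$(R\otimes\operatorname{Sym}(\fr a))^K$. The function to be studied is the
Hilbert function of this module.

The module has a finite filtration whose quotients are shifts of finitely
generated $\Gamma$-graded domains $D$. If $D_0=\C$, the Hilbert function of
$D$ is an integral combination of shifted vector partition functions, so it
is piecewise quasi-polynomial \cite{St}. Otherwise $\dim D_0=\infty$.
Then $\dim D_\nu$ is $\infty$ on a finitely generated monoid and $0$
elsewhere.
\end{proof}

\section{Branching laws of finite type}

We now treat Problems I to IV in both settings of Subsection \ref{sub:set}.

\subsection{The finite type theorem}

For $\lambda\in\fr j^*$ and $\mu\in\fr j'^*$, we define a finite dimensional
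self-dual $G'$-module by
\[
 \mathbb F(\lambda,\mu):=
 \bigoplus_{|\tau+\rho'|\le|\re\lambda|+|\re\mu|+|\rho|}F'_\tau .
\]
Any module in (O) or (HC) is a finite direct sum of modules $T_\nu X$, with
$X$ as in the following theorem.

\begin{theorem}[finite type theorem]\label{thm:main}
Let $X$ be a module in setting {\rm(O)} or {\rm(HC)} whose generalized
infinitesimal character is a base point $\lambda_0$. Let $\mu_0$ be a base
point for $\g'$. Then there exist finitely many indecomposable finite germs
$M_1,\dots,M_s$ at $\mu_0$, and piecewise quasi-polynomial functions $m_i$ on
$\Gamma(\lambda_0)\times\Gamma(\mu_0)$, such that
\begin{equation}\label{eq:main}
 (T_\nu X)_{\mu_0+\nu'}\simeq\bigoplus_{i=1}^s m_i(\nu,\nu')\,T_{\nu'}M_i
 \qquad\text{for all }\nu,\nu' .
\end{equation}
Each $M_i$ is a direct summand of
$(\mathbb F(\lambda_0,\mu_0)\otimes X)_{\mu_0}$.
\end{theorem}

\begin{cor}\label{cor:disc}
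Suppose in addition that $X|_{\g'}$ is discretely decomposable.
Then there exist indecomposable $\g'$-modules $M_1,\dots,M_s$ of finite
length, whose generalized infinitesimal characters are base points
$\mu_1,\dots,\mu_s$, and piecewise quasi-polynomial functions $m_i$, such
that
\[
 (T_\nu X)|_{\g'}\simeq\bigoplus_{i=1}^s\ \bigoplus_{\nu'\in\Gamma(\mu_i)}
 m_i(\nu,\nu')\,T_{\nu'}M_i
 \qquad\text{for all }\nu\in\Gamma(\lambda_0).
\]
\end{cor}

\begin{proof}
As a $\g$-module, $X$ is generated by a $\g'$-submodule $Y$ of finite length.
So for any $G'$-module $F$, the module $F\otimes X$ is a sum of quotients of
modules $F_1\otimes Y$. It is therefore the direct sum of its primary
components. By Fact \ref{fact:T} 1), the infinitesimal characters which occur
are represented in finitely many cosets of $\Lambda'$, independent of $F$.
They involve finitely many base points.
By Fact \ref{fact:T} 3), applied to the composition factors of $Y$, each
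$\pr_\mu(F\otimes X)$ is killed by a power of $\m_\mu$.
Thus the germs of $F\otimes X$, and their summands, are eventually constant.
Apply Theorem \ref{thm:main} at each of the finitely many base points.
\end{proof}

\begin{remark}
1) By \eqref{eq:main}, any invariant which is additive in direct sums and
unchanged by translation is computed from the $m_i$ and from its values on
the finitely many $M_i$. In Corollary \ref{cor:disc}, this applies to the
multiplicities in the layers of the socle filtration, and to the dimensions
of the spaces of singular vectors.

2) The bound defining $\mathbb F(\lambda,\mu)$ is attained for $\g'=\g$
semisimple, $\lambda_0=\mu_0=\rho$ and $X=M(0)$. Indeed, the projective cover
of $M(-2\rho)$ is a summand of $F_{2\rho}\otimes M(0)$, and it is not a
summand of $F_\tau\otimes M(0)$ when $|\tau+\rho|<3|\rho|$.
\end{remark}

\noindent
{\bf Strategy of proof of Theorem \ref{thm:main}:}\enspace
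We construct $(\g\oplus\g',G')$-modules $N_k$ of finite length, depending only
on $X$ and $\mu_0$. The left side of \eqref{eq:main} is obtained by applying
to them an exact functor which depends on $(\nu,\nu')$.
An exact functor splits according to its values on simple objects, and only
the finitely many composition factors of $N_1$ matter.

\subsection{The bimodule attached to a restriction}\label{sub:bim}

In this subsection $X$ has an arbitrary generalized infinitesimal character
$\lambda$, the weight $\mu\in\fr j'^*$ is arbitrary, and $\m=\m_\mu$.

We apply Section 3 to $\fr a=\g\oplus\g'$ and the diagonally embedded group
$G'$. Here $\fr a/\fr k\simeq\g$, so $\Psi$ consists of the non-zero
restrictions to $\fr j'$ of the roots of $\g$. The zonotope $Z$ is the image
of the convex hull of $W\rho$. We say that $\tau$ is \emph{resonant for
$(\lambda,\mu)$} if it is resonant for $\chi=(\lambda,-\mu)$, that is, if
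\begin{equation}\label{eq:res}
 |\xi(\tau)|^2=\ip{(w\lambda)|_{\fr j'}-w'\mu}{\xi(\tau)}
 \quad\text{for some }w\in W,\ w'\in W' .
\end{equation}
Then $|\xi(\tau)|\le|\re\lambda|+|\re\mu|$. Since $|z(\tau)|\le|\rho|$, the
module $F'_\tau$ occurs in $\mathbb F(\lambda,\mu)$.

For a $\g'$-module $Y$, let $\fr a$ act on $\Hom_\C(Y,X)$ by
$(a,b)\varphi=a\circ\varphi-\varphi\circ b$. Let $L(Y,X)$ be the largest
subspace on which the action of the diagonal $\g'$ integrates to an algebraic
action of $G'$. It is an $(\fr a,G')$-module. We put $\cX:=L(U(\g'),X)$.

The formula $(b*\varphi)(u)=\varphi(ub)$ defines a second action of $\g'$ on
$\cX$, which commutes with $\fr a$. Evaluation at $1$ gives
\begin{equation}\label{eq:iso}
 \Hom_{G'}(F^*,\cX)=\Hom_{\g'}(U(\g'),F\otimes X)\simeq F\otimes X,
\end{equation}
and the second action corresponds to the tensor product action.
In particular $\cX\in\mathcal C'$ for the second action. The two actions of
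$\fr Z(\g')$ on $\cX$ differ by the antipode. Using the second action, we
define
\[
 N_k:=\Hom_{\g'}(Q_k,\cX/\m^k\cX).
\]
This is an $(\fr a,G')$-module with generalized infinitesimal character
$(\lambda,-\mu)$. It carries a commuting action of $A$, and
$N_k=N_{k+1}/\m^kN_{k+1}$. By \eqref{eq:iso},
\begin{equation}\label{eq:Ntype}
 \Hom_{G'}(F^*,N_k)\simeq
 \Hom_{\g'}\bigl(Q_k,(F\otimes X)/\m^k(F\otimes X)\bigr).
\end{equation}

We use the following case of a theorem of Kitagawa.

\begin{fact}[{\cite[Theorem 1.4]{Ki23}}]\label{fact:Ki}
Let $X$ and $Y$ be modules of $\g$ and $\g'$, each of which is a
Harish-Chandra module of finite length or lies in the category $\cO$ of some
Borel subalgebra. Then the space of coinvariants $H_0(\g',X\otimes Y)$ has
finite length over $U(\g)^{G'}$.
\end{fact}

\begin{lemma}\label{lem:fl}
The $\fr a$-modules $N_k$ have finite length. Their composition factors are
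among those of $N_1$.
\end{lemma}

\begin{proof}
We first show that \eqref{eq:Ntype} has finite length over $U(\g)^{G'}$.

In (HC), this space is
$\bigl(V^*\otimes_{U(\fr k')}U(\g')/\m^kU(\g')\bigr)\otimes_{U(\g')}(F\otimes X)$.
It has the form $H_0(\g',X\otimes Y)$ for a Harish-Chandra module $Y$ of
finite length.

In (O), it is a quotient of $\Hom_{\g'}(Q,F\otimes X)$. The module $Q$ is a
summand of a finite sum of modules $F_1\otimes M'(\eta)$, with $\eta$ maximal
in its linkage class. For such $\eta$ and any $Y'\in\mathcal C'$ we have
$\Hom_{\g'}(M'(\eta),Y')\simeq(Y'/\fr n'_-Y')_\eta$. Indeed, only the
component $\pr_{\eta+\rho'}Y'$ contributes to either side, and it has no weight
greater than $\eta$. The right side is $H_0(\g',Y'\otimes M^-)$, where $M^-$
is the Verma module with lowest weight $-\eta$.
So Fact \ref{fact:Ki} applies in both settings.

By Theorem \ref{thm:low} 1), the exact functor
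$\Hom_{G'}(\mathbb F(\lambda,\mu),\cdot)$ kills no non-zero subquotient of
$N_k$. It sends a strictly increasing chain of $\fr a$-submodules to a strictly
increasing chain of $U(\g)^{G'}$-submodules. Hence $N_k$ has finite length.
Finally, each $\m^jN_k/\m^{j+1}N_k$ is a quotient of a finite sum of copies of
$N_1$.
\end{proof}

Let $\mathcal N$ be the category of $(\fr a,G')$-modules of finite length with
generalized infinitesimal character $(\lambda,-\mu)$. Its simple objects have
endomorphism ring $\C$, by Dixmier's lemma.

\begin{lemma}\label{lem:exact}
There are exact functors $E_S$ from $\mathcal N$ to vector spaces, indexed by
the simple objects $S$, such that $\dim E_S(N)$ is the multiplicity of $S$ in
$N$, and such that every exact functor $E$ from $\mathcal N$ to vector spaces
is isomorphic to $\bigoplus_S E(S)\otimes E_S$.
\end{lemma}

\begin{proof}
This is a standard consequence of \cite[Chapters II, IV]{Ga}.
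The left exact functors form a locally finite Grothendieck category. Its
objects of finite length are the functors $h^N=\Hom(N,\cdot)$, and
$\Hom(h^N,E)=E(N)$. So exact functors are the injective objects.
An injective object is the direct sum of the injective hulls $E_S$ of the
simple summands $h^S$ of its socle. The multiplicity of $h^S$ in the socle of
$E$ is $\dim E(S)$.
\end{proof}

By functoriality and exactness, $(E_S(N_k))_k$ is a system of finite
dimensional $A$-modules with $E_S(N_k)=E_S(N_{k+1})/\m^kE_S(N_{k+1})$.
It defines a finite germ $M_S$ at $\mu$. By Lemma \ref{lem:fl}, $M_S$ is
non-zero for only finitely many $S$.
The isomorphism in Lemma \ref{lem:exact} is natural, so it respects the
action of $A$ and the transition maps. Hence, for any exact functor $E$,
\begin{equation}\label{eq:split}
 \text{the germ defined by }(E(N_k))_k\text{ is }\bigoplus_S E(S)\otimes M_S .
\end{equation}
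In particular, \eqref{eq:Ntype} gives
\begin{equation}\label{eq:FX}
 (F\otimes X)_\mu\simeq\bigoplus_S\Hom_{G'}(F^*,S)\otimes M_S .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Take $(\lambda,\mu)=(\lambda_0,\mu_0)$ in Subsection \ref{sub:bim}.
We give $\fr a$ the positive system of $\g$ and the \emph{opposite} of the
positive system of $\g'$. Then $\chi_0=(\lambda_0,-\mu_0)$ is a base point, and
$\Gamma(\chi_0)$ consists of the pairs $(\nu,-\nu')$ with
$\nu\in\Gamma(\lambda_0)$ and $\nu'\in\Gamma(\mu_0)$.
Put $F'=F'_{\nu'}$, and consider the exact functor
\[
 E(N):=(T_{(\nu,-\nu')}N)^{G'}
 =\Bigl(\pr_{(\lambda_0+\nu,\,-\mu_0-\nu')}
   \bigl((F_\nu\boxtimes F'^*)\otimes N\bigr)\Bigr)^{G'} .
\]

We compute $E(\cX/\m^k\cX)$ with its second action. We have
$(F_\nu\boxtimes F'^*)\otimes\cX=L(F'\otimes U(\g'),F_\nu\otimes X)$. Its space
of $G'$-invariants is
\[
 \Hom_{\g'}(F'\otimes U(\g'),F_\nu\otimes X)\simeq F'^*\otimes(F_\nu\otimes X).
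\]
On the right side, the second action is the tensor product action.
The center $\fr Z(\fr a)$ acts through the actions of $\fr Z(\g)$ and, after the
antipode, of $\fr Z(\g')$ on the factor $F_\nu\otimes X$.
Thus $E(\cX/\m^k\cX)$ is the part of the quotient of $F'^*\otimes T_\nu X$ by
$\m^k$ on which $\fr Z(\g')$, acting on the factor $T_\nu X$, has generalized
infinitesimal character $\mu_0+\nu'$.
By \eqref{eq:loc} and \eqref{eq:Tm}, these modules form the germ
\[
 \bigl(F'^*\otimes(T_\nu X)_{\mu_0+\nu'}\bigr)_{\mu_0}
 =T_{\nu'}^{-1}\bigl((T_\nu X)_{\mu_0+\nu'}\bigr).
\]
Since $E$ commutes with $\Hom_{\g'}(Q_k,\cdot)$, this is the germ defined by
$(E(N_k))_k$. Now \eqref{eq:split} gives
\[
 (T_\nu X)_{\mu_0+\nu'}\simeq
 \bigoplus_S\dim(T_{(\nu,-\nu')}S)^{G'}\cdot T_{\nu'}M_S ,
\]
where $S$ runs over the distinct composition factors of $N_1$.
The coefficients are piecewise quasi-polynomial by Proposition \ref{prop:qp}.
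Decomposing each $M_S$ into indecomposable germs, we obtain \eqref{eq:main}.

Finally, $\Hom_{G'}(\mathbb F(\lambda_0,\mu_0),S)\ne0$ by Theorem
\ref{thm:low} 1). So $M_S$ is a summand of
$(\mathbb F(\lambda_0,\mu_0)\otimes X)_{\mu_0}$ by \eqref{eq:FX}. \qed

\subsection{A recursion for branching laws}

Suppose that $X$ has finite multiplicities. By \eqref{eq:loc}, all germs
$(F\otimes X)_\mu$ are finite. We write $B_\mu(F)$ for the class of
$(F^*\otimes X)_\mu$ in the \emph{split} Grothendieck group of finite germs at
$\mu$, and extend $B_\mu$ linearly to virtual modules $F$.
By the Krull--Schmidt theorem, two finite germs with the same class are
isomorphic.

\begin{theorem}\label{thm:rec}
Let $X$ have generalized infinitesimal character $\lambda$ and finite
multiplicities. If $\tau$ is not resonant for $(\lambda,\mu)$, then
\begin{equation}\label{eq:rec}
 B_\mu(F'_\tau)=\sum_{\emptyset\ne I\subset\Psi(\tau)}
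 (-1)^{\#I-1}B_\mu(F'_{\tau-\beta_I}).
\end{equation}
Only simple modules $F'_{\tau'}$ with $|\xi(\tau')|<|\xi(\tau)|$ occur on the
right side.
\end{theorem}

\begin{proof}
By \eqref{eq:Ntype}, the module $N_1$ has finite $G'$-multiplicities. So do its
composition factors $S$. By \eqref{eq:FX},
$B_\mu(F)=\sum_S[S:F]\,[M_S]$. Apply Theorem \ref{thm:low} 2) to each $S$.
The last assertion is Lemma \ref{lem:zono} 2).
\end{proof}

\begin{example}
For $\fr{sl}_2\oplus\fr{sl}_2\downarrow\fr{sl}_2$, identify weights with numbers
so that $\rho'=1$. Then $\Psi=\{2,2,-2,-2\}$ and $Z=[-2,2]$.
For $\tau\ge2$, the recursion reads
$B_\mu(F'_\tau)=2B_\mu(F'_{\tau-2})-B_\mu(F'_{\tau-4})$, unless
$\tau-1=\pm\lambda_1\pm\lambda_2\pm\mu$.
\end{example}

\begin{cor}[finite determination]\label{cor:det}
Let $X$ and $\widetilde X$ be modules in the same setting, with generalized
infinitesimal character $\lambda$ and finite multiplicities. Suppose that
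$X_\mu\simeq\widetilde X_\mu$ whenever
\[
 |\re\mu|\le|\re\lambda|+|\rho|+2r' .
\]
Then $X_\mu\simeq\widetilde X_\mu$ for all $\mu$. If both restrictions are
discretely decomposable, then $X|_{\g'}\simeq\widetilde X|_{\g'}$.
\end{cor}

\begin{proof}
Let $\mu_0$ be a base point. If $\tau$ is resonant for $(\lambda,\mu_0)$, then
$|\tau|\le|\tau+\rho'|\le|\re\lambda|+r'+|\rho|$. So by \eqref{eq:loc},
$B_{\mu_0}(F'_\tau)$ depends only on the germs in the stated range.
By \eqref{eq:rec} and induction on $|\xi(\tau)|$, we get
$(F\otimes X)_{\mu_0}\simeq(F\otimes\widetilde X)_{\mu_0}$ for all $F$.

We now argue by induction on $|\re\mu|$, for $\mu$ in the $W'$-orbit of a coset
of $\Lambda'$. These numbers form a discrete set. Write $\mu=\mu_0+\nu'$.
By \eqref{eq:loc} and Lemma \ref{lem:norm},
\[
 \bigl((F'_{\nu'})^*\otimes X\bigr)_{\mu_0}\simeq
 T_{\nu'}^{-1}X_\mu\oplus\bigoplus_{|\re\mu_1|<|\re\mu|}
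 \bigl((F'_{\nu'})^*\otimes X_{\mu_1}\bigr)_{\mu_0},
\]
where the $\mu_1$ lie in the same coset. The same holds for $\widetilde X$.
By induction the terms indexed by $\mu_1$ agree, and we may cancel them.
Thus $X_\mu\simeq\widetilde X_\mu$. In the discretely decomposable case, the
restriction is the direct sum of its germs, as in the proof of
Corollary \ref{cor:disc}.
\end{proof}

The proof is constructive. Starting from the germs in the bounded range,
it computes every other germ by tensoring with finite dimensional modules and
cancelling direct summands.

\section{Finiteness for all highest weights}

The list in Corollary \ref{cor:disc} depends on the base point $\lambda_0$,
which varies continuously. In this section we prove that, in the category
$\cO$, this variation produces only finitely many different summands.

We work in setting (O). We assume that $\fr b$ is \emph{$\g'$-compatible}
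\cite[Section 3.3]{Ko12}, that is, some $H\in\fr j'$ takes positive values on
all positive roots of $\g$. Then modules in $\cO$ have finite dimensional
$\fr j'$-weight spaces. For a symmetric pair, every $\fr p$ in a closed orbit
contains a compatible Borel subalgebra \cite[Section 4.2]{Ko12}.

\subsection{Branching functors}

Let $\cO_\lambda$ be the category of modules in $\cO$ with generalized
infinitesimal character $\lambda$ and weights in $\lambda+\Lambda$.
Define $\cO'_\mu$ in the same way. Both are equivalent to categories of finite
dimensional modules over finite dimensional algebras.

\begin{definition}
Let $\mu-\lambda|_{\fr j'}\in\Lambda'$. A \emph{branching functor}
$\cO_\lambda\to\cO'_\mu$ is a direct summand of $X\mapsto\pr_\mu(F\otimes X)$,
for some $G'$-module $F$. Two branching functors, possibly for different
$(\lambda,\mu)$, are \emph{equivalent} if they become isomorphic under
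equivalences of their sources and of their targets.
\end{definition}

Similarly, $Y\in\cO'_\mu$ and $Y_1\in\cO'_{\mu_1}$ are \emph{equivalent} if some
equivalence $\cO'_\mu\simeq\cO'_{\mu_1}$ sends $Y$ to $Y_1$.

\begin{theorem}\label{thm:unif}
As $\lambda$ and $\mu$ run over all complex weights, there are only finitely
many indecomposable branching functors up to equivalence.
\end{theorem}

\begin{cor}\label{cor:unif}
Up to equivalence, only finitely many indecomposable $\g'$-modules occur as
direct summands in the restrictions of all simple modules and all generalized
Verma modules in $\cO$. In particular, their lengths are bounded by a constant
which is independent of the highest weight.
\end{cor}

\begin{proof}
A generalized Verma module is the largest quotient of its projective cover
whose composition factors lie in a certain set of simple modules.
So each category $\cO_\lambda$ has a finite set of objects, defined in purely
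categorical terms, which contains all its simple and generalized Verma modules.
Apply the functors of Theorem \ref{thm:unif} to these objects.
\end{proof}

For $\g=\g'\oplus\g'$, Corollary \ref{cor:unif} is a statement about all tensor
products of two simple or generalized Verma modules.
We first treat fixed parameters.

\begin{proposition}\label{prop:fun}
Let $F_0$ be a $G'$-module such that $F_0^*$ contains all types resonant for
$(\lambda,\mu)$. Then every branching functor $\cO_\lambda\to\cO'_\mu$ is a
finite direct sum of summands of $\pr_\mu(F_0\otimes\,\cdot\,)$.
In particular, finitely many of them are indecomposable, up to isomorphism.
\end{proposition}

\begin{proof}
Let $\Pi$ be a projective generator of $\cO_\lambda$. Choose $k$ so that
$\m_\mu^kQ=0$. An exact functor $\Phi:\cO_\lambda\to\cO'_\mu$ is determined by the
finite dimensional bimodule $\Hom(Q,\Phi\Pi)$ over $A$ and $\End(\Pi)$.
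Summands of $\Phi$ correspond to summands of this bimodule.
Apply Subsection \ref{sub:bim} to $X=\Pi$. The algebra $\End(\Pi)$ acts on $N_k$
and commutes with $\fr a$ and $A$. By Lemma \ref{lem:exact}, the bimodule of
$\pr_\mu(F\otimes\,\cdot\,)$ is
$\bigoplus_S\Hom_{G'}(F^*,S)\otimes E_S(N_k)$.
For $F=F_0$ all coefficients are non-zero, by Theorem \ref{thm:low} 1).
The assertion follows from the Krull--Schmidt theorem for bimodules.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif}}

\noindent{\bf Step 1. Reduction to small weights.}\enspace
Let $\lambda,\lambda_1$ be equisingular, and likewise $\mu,\mu_1$.
Translation gives equivalences $\cO_\lambda\simeq\cO_{\lambda_1}$ and
$\cO'_\mu\simeq\cO'_{\mu_1}$. These equivalences and their inverses are summands of
functors of tensoring with finite dimensional modules. So they carry the
branching functors for $(\lambda,\mu)$ onto those for $(\lambda_1,\mu_1)$.

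Every weight is equisingular to a Weyl group conjugate of a base point.
We may therefore assume that $|\re\lambda|\le r$ and $|\re\mu|\le r'$.
This leaves finitely many values of $\delta=\mu-\lambda|_{\fr j'}\in\Lambda'$.
We fix one, and from now on we write $\mu(\lambda):=\lambda|_{\fr j'}+\delta$ for any
$\lambda\in\fr j^*$.

Let $V(\lambda)$ be the smallest affine subspace of $\fr j^*$ which contains
$\lambda$ and is defined over $\mathbb Q$. We call $\lambda$ \emph{small} if
$V(\lambda)$ contains a real point $\lambda^\flat$ with $|\lambda^\flat|\le r$.
Since $\re\lambda\in V(\lambda)$, it is enough to treat small weights.

Any affine equation with rational coefficients satisfied by a small $\lambda$ is
also satisfied by $\lambda^\flat$. This has two consequences.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:res} is of this kind, because $\xi(\tau)$ is rational.
So a single module $F_0$ satisfies the hypothesis of Proposition \ref{prop:fun}
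for all pairs $(\lambda,\mu(\lambda))$ with $\lambda$ small.
\item[(b)] For small $\lambda$, the integers among the $\ip\lambda{\alpha^\vee}$, and
the elements of $\Lambda$ among the $w\lambda-\lambda$, lie in fixed finite sets.
The same holds for $\mu(\lambda)$.
\end{enumerate}

\noindent{\bf Step 2. An algebraic family.}\enspace
By (b), we can choose $n\in\N$ so that $M(\lambda+n\rho)$ is projective in $\cO$ for all
small $\lambda$. We can also require that $\gamma-(n+1)\rho$ be antidominant for
each of the finitely many $\gamma=w\lambda-\lambda\in\Lambda$ in (b).
Let $F_1$ be the sum of the simple $G$-modules with these lowest weights.
Then $F_1\otimes M(\lambda+n\rho)$ maps onto $M(w\lambda-\rho)$ whenever
$w\lambda-\lambda\in\Lambda$. Hence
\[
 \Pi(\lambda):=\pr_\lambda\bigl(F_1\otimes M(\lambda+n\rho)\bigr)
\]
is a projective generator of $\cO_\lambda$ for small $\lambda$.
In the same way we construct
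$\Pi'(\lambda):=\pr_{\mu(\lambda)}(F_1'\otimes M'(\mu(\lambda)+n'\rho'))$, which is a
projective generator of $\cO'_{\mu(\lambda)}$ for small $\lambda$.

For \emph{every} $\lambda\in\fr j^*$, let $t(\lambda)$ be the isomorphism class of the
triple
\[
 \bigl(\End_\g\Pi(\lambda),\ \End_{\g'}\Pi'(\lambda),\
 \Hom_{\g'}(\Pi'(\lambda),F_0\otimes\Pi(\lambda))\bigr),
\]
consisting of two algebras and a bimodule. We claim that the total dimension of
$t(\lambda)$ is bounded by a constant $D$, and that the fibers of $t$ are
constructible subsets of $\fr j^*$.

To prove this, first omit the projections $\pr$. The third space then consists of
the $\fr n'$-invariant vectors of weight $\mu(\lambda)+n'\rho'$ in
$F_1'^*\otimes F_0\otimes F_1\otimes M(\lambda+n\rho)$.
Identify the Verma module with $U(\fr n_-)$. The weight space in question becomes
independent of $\lambda$, because $\delta$ is fixed. It is finite dimensional by
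compatibility. The invariance equations are polynomial in $\lambda$.
The first two spaces have the same description. The compositions and the actions
of generators of the centers are also polynomial in $\lambda$.
The projections $\pr$ are given by the idempotents of generalized eigenspaces.
So the condition that $t(\lambda)$ equal a given class is a first order condition on
$\lambda$ in the field $\C$. The claim follows from Chevalley's theorem.

\medskip
\noindent{\bf Step 3. Small weights give countably many classes.}\enspace
For small $\lambda$, let $\mathcal T(\lambda)$ be the set of classes of triples
\[
 \bigl(\End\Pi_1,\ \End\Pi_1',\ \Hom(\Pi_1',\Phi\Pi_1)\bigr)
\]
of total dimension at most $D$. Here $\Pi_1$ and $\Pi_1'$ are any projective generators
of $\cO_\lambda$ and $\cO'_{\mu(\lambda)}$, and $\Phi$ is any branching functor between
these categories. By Proposition \ref{prop:fun}, the set $\mathcal T(\lambda)$ is finite.
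It contains $t(\lambda)$. It is also determined by $t(\lambda)$, since by (a) this triple
determines both categories together with all branching functors.

Put $V=V(\lambda)$, and let $\nu\in\Lambda$ be parallel to $V$.
Then $V(\lambda+\nu)=V$, so $\lambda+\nu$ is small.
If $\ip\lambda{\alpha^\vee}\in\mathbb Z$, then $\ip\cdot{\alpha^\vee}$ is constant on $V$, and
$\ip\nu{\alpha^\vee}=0$. Thus $\lambda$ and $\lambda+\nu$ are equisingular. For the same
reason, so are $\mu(\lambda)$ and $\mu(\lambda+\nu)$. By Step 1,
\[
 t(\lambda+\nu)\in\mathcal T(\lambda+\nu)=\mathcal T(\lambda).
\]
The points $\lambda+\nu$ are Zariski dense in $V$, and $t$ takes finitely many values on
them. One of these values, say $t_V$, is therefore taken on a dense subset of $V$.
By constructibility, it is taken on a non-empty open subset of $V$.
So $t_V$ depends only on $V$.
Choosing $\nu$ with $t(\lambda+\nu)=t_V$, we see that
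$\mathcal T(\lambda)=\mathcal T(\lambda+\nu)$ depends only on $V$.
There are countably many $V$. Hence $t$ takes countably many values on small weights.

\medskip
\noindent{\bf Step 4. Compactness.}\enspace
If $\lambda$ is not small, then no point of $V(\lambda)$ is small.
So $\fr j^*$ is covered by countably many constructible sets: the fibers of $t$ which
contain a small weight, and the rational affine subspaces which contain none.
A countable constructible cover of a complex variety has a finite subcover.
This follows by noetherian induction, since an irreducible complex variety is not a
countable union of proper closed subsets.

Thus $t$ takes finitely many values on small weights. By (a), each value accounts for
finitely many indecomposable branching functors. Theorem \ref{thm:unif} is proved. \qed

\subsection{An example}

We end with the example announced in Section 1.

\begin{example}[$\fr{sl}_4\downarrow\fr{so}_4$]\label{ex:so4}
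Let $\g'=\fr{sl}_2\oplus\fr{sl}_2$ act on $\C^4=\C^2\otimes\C^2$, with the
lexicographically ordered basis. The upper triangular Borel subalgebra of
$\g=\fr{sl}_4$ is compatible. Let $\fr p$ be the stabilizer of the first coordinate line.
For $a\in\N$, the scalar generalized Verma module $M_{\fr p}(a\omega_1)$ has length two,
with quotient $S^a(\C^4)$. Let $X$ be its simple submodule.

The $\fr j'$-weights of $\g/\fr p$ are $(-2,0)$, $(0,-2)$ and $(-2,-2)$. Hence the
character of $X|_{\g'}$ is that of
\[
 \sum_{k\ge0}M(a-2k)\boxtimes M(a-2k)
 -\sum_{0\le k\le a/2}F_{a-2k}\boxtimes F_{a-2k}.
\]
Put $Y_b=M(-b-2)\boxtimes M(-b-2)$. We obtain
\[
 X|_{\g'}\simeq\bigoplus_{0\le b\le a}D_b\ \oplus\bigoplus_{b>a\text{ or }b=-1}Y_b
 \qquad(b\equiv a\bmod2),
\]
where the primary component $D_b$ has the four composition factors
\[
 Y_b,\quad F_b\boxtimes M(-b-2),\quad M(-b-2)\boxtimes F_b,\quad Y_b .
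\]

The vectors of $X$ which are finite under one factor $\fr{sl}_2$ form a $\g$-submodule.
It is proper because of the summands $Y_b$, so it is zero.
Hence the socle of $D_b$ consists of copies of $Y_b$. So does its top, because $X$ is
self-dual. A summand of $D_b$ with only one factor $Y_b$ would then be simple.
Since $D_b$ has length four, it is indecomposable, with simple socle and top.

The character of $D_b$ is not a product of characters of the two factors of $\g'$.
Therefore $D_b$ is not a summand of any $F\otimes Y$ with $Y$ a simple or generalized
Verma module, since all indecomposable summands of such modules are outer tensor products.

A regular integral block of $\cO$ for $\fr{sl}_2$ is described by a quiver with two
vertices and two opposite arrows. One of the two compositions is zero, and the other is
the nilpotent part of the Casimir element. On $D_b$, the nilpotent parts of the two
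Casimir elements are thus non-zero multiples of one map from the top to the socle.
Rescaling an arrow for the first factor changes their ratio. This produces a family of
pairwise non-isomorphic modules, indexed by $\C^\times$, with the same composition factors
as $D_b$.
\end{example}

\end{document}
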